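\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\exlin}{\operatorname{ex}^{\mathrm{lin}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}

\title{\bfseries Linear Tur\'an Numbers of Hypertrees of Large Uniformity\\via an Incidence Trace Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an $r$-uniform linear hypertree with $k$ edges. It is shown that, for fixed $k$ and $r\to\infty$, a linear $r$-uniform hypergraph on $n$ vertices with no copy of $T$ has at most $(1+o(1))n$ edges. Projective planes show that the constant $1$ is best possible for every hypertree other than a star, whatever its size or shape. For the crown, this closes the factor-two gap between the known bounds and establishes the asymptotic form of a conjecture of Adak and Verma.

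The bound comes from an inequality for incidence vectors. The centre of an edge family is the average of its incidence vectors, and the family is balanced if its centre has norm close to one. Two embedding arguments split almost all edges of a $T$-free hypergraph into balanced families $\cF_i$, and their centres $c_i$ are shown to satisfy
\[
 \sum_i|\cF_i|\,\|c_i\|^2\le(1+o(1))n.
\]
This trace inequality loosely resembles the incidence-rank inequality in Ramani's solution of the problem for the four-edge path.
\end{abstract}

\section{Introduction}

Call a hypergraph \emph{linear} when no two vertices lie together in more than one edge. Given a linear $r$-uniform hypergraph $F$, write $\exlin_r(n,F)$ for the largest number of edges in an $F$-free linear $r$-uniform hypergraph on $n$ vertices. This function was named by Collier-Cartaino, Graber, and Jiang \cite{CGJ} in their work on cycles. For acyclic $F$ it is $O(n)$, and the problem is to find the coefficient of $n$. Gy\'arf\'as, Ruszink\'o, and S\'ark\"ozy \cite{GRS} took up this problem for triple systems, and further cases with $r=3$ were solved in \cite{TWZZ,TWZ}. In arbitrary uniformity, sharp upper bounds are known for stars and for a few small hypertrees. In particular, the coefficient is at most $(r+1)/r$ for the four-edge broom and the four-edge path, with equality for affine planes \cite{AV1,AV2,RamaniP4}.

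The remaining hypertree with four edges is the \emph{crown}, which consists of a base edge and three pairwise disjoint petals meeting it. Adak and Verma proved the upper bound $(2r-1)/r$ for its coefficient and asked for a sharp one \cite{AV1}. They conjectured the value $r/(r-1)$, which is a lower bound whenever a projective plane of order $r-1$ exists \cite{AV2}. For larger hypertrees the gaps are wider. Adak \cite{Adak} obtained the coefficient $((\ell-1)(r-1)+1)/r$ for the crown with $\ell$ petals; see also Zhang, Broersma, and Wang \cite{ZBW} and, for a growing number of petals, Ramani \cite{RamaniCrowns}. Zhou and Yuan \cite{ZY} obtained $(2r-3)k/2$ for the path with $k$ edges.

A \emph{linear hypertree} is built from one edge by repeatedly adding an edge that has exactly one vertex in common with the union of the earlier ones. It is a \emph{star} if some vertex lies in all of its edges. The main result determines the leading constant for all hypertrees at once.

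\begin{theorem}\label{thm:main}
For every $k\ge2$ and $\eps>0$ there is an $r_0$ with the following property. If $r\ge r_0$ and $T$ is an $r$-uniform linear hypertree with $k$ edges, then
\begin{equation}\label{eq:main}
 \exlin_r(n,T)\le(1+\eps)n\qquad\text{for every }n.
\end{equation}
If $T$ is not a star and a projective plane of order $r-1$ exists, then $\exlin_r(n,T)\ge n-r^2$.
\end{theorem}

The lower bound is elementary. A projective plane of order $r-1$ has $r^2-r+1$ points and equally many lines, and any two lines meet. A hypertree other than a star is connected and has two disjoint edges, so it does not occur in a vertex-disjoint union of planes. Thus \eqref{eq:main} is asymptotically sharp whenever $r-1$ is a prime power; sharpness for other $r$ is not asserted. The theorem also gives no useful rate of convergence. In particular, the crown conjecture is proved here only with $1+o(1)$ in place of $r/(r-1)$, and its exact form remains open.

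The upper bound is deduced from a structural statement. Let $x_e$ be the incidence vector of an edge $e$, and define the \emph{centre} of a nonempty edge family $\cF$ by
\[
 c(\cF)=\frac1{|\cF|}\sum_{e\in\cF}x_e.
\]
When $|\cF|$ is much larger than $r$, the number $\|c(\cF)\|^2$ is essentially the proportion of pairs of edges in $\cF$ that intersect.

\begin{theorem}[Incidence trace theorem]\label{thm:trace}
For every $k\ge2$ and $0<\eps<1/2$ there are $\eta>0$ and $r_0$ with the following property. Let $r\ge r_0$, and let $H$ be a linear $r$-uniform hypergraph on $n$ vertices that omits some $r$-uniform linear hypertree with $k$ edges. Then all but at most $\eps n$ edges of $H$ can be partitioned into families $\cF_1,\ldots,\cF_p$, each of size at least $\eta r^2$, whose centres satisfy $\|c_i\|^2\ge1-\eps$ and
\begin{equation}\label{eq:trace}
 \sum_{i=1}^p|\cF_i|\,\|c_i\|^2\le(1+\eps)n.
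\end{equation}
\end{theorem}

Theorem~\ref{thm:trace} may be read as a robust form of the de Bruijn--Erd\H{o}s inequality \cite{dBE}, by which an intersecting linear hypergraph has no more edges than vertices. The use of inner products of incidence vectors and the term ``balanced'' follow Ramani's treatment of the four-edge path \cite{RamaniP4}. There the line graph is a cograph, and the incidence vectors of each co-component are split into a common vector and row differences. Co-components whose common vector has norm one are called balanced, and a dimension count limits their number. For other hypertrees no join decomposition is available. Here the balanced families are constructed, and their total size is limited by a bound on the trace of $\sum_i|\cF_i|c_ic_i\tp$. Three further ideas are borrowed. The passage to a homogeneous subfamily is a density increment in the spirit of R\"odl \cite{Rodl}. The embedding in such a family uses the quasirandomness estimates of Chung, Graham, and Wilson \cite{CGW}. Counting pairs in classes of similar vertices is related to the use of regular partitions for $C_4$-free graphs by Keevash, Sudakov, and Verstra\"ete \cite{KSV}.

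The proof has three stages. First, if walks in $H$ can escape from every set of $O(r^2)$ vertices, then $H$ contains all small hypertrees. Consequently a $T$-free hypergraph with $\Omega(n)$ edges has a large family whose centre has norm bounded away from zero. Second, such a family contains a homogeneous subfamily, which either contains $T$ or is balanced. Third, a second use of the escape argument shows that most vertices belong to large classes on which the relevant centres are nearly constant. On each class, linearity bounds the diagonal entries of $\sum_i|\cF_i|c_ic_i\tp$ by about one.

\section{Hypertrees and incidence vectors}

Throughout, $k\ge2$ is fixed, $T$ is an $r$-uniform linear hypertree with $k$ edges, and $H$ is a linear $r$-uniform hypergraph with $n$ vertices and $m$ edges. The degree of $v$ in $H$ is $d(v)$. Constants may depend on $k$, but never on $r$, $T$, or $H$. Every lemma is asserted for $r$ sufficiently large in terms of $k$ and the constants in its statement.

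A \emph{joint} of $T$ is a vertex of degree at least two; there are fewer than $k$ joints. Fix a root edge. Among the edges containing a joint, the one nearest to the root is its \emph{parent} and the others are its \emph{children}. Children of the same joint are \emph{siblings}.

\begin{lemma}\label{lem:copy}
Map the edges and joints of $T$ to edges and vertices of $H$, preserving incidence. Suppose that edges sharing a joint have distinct images and that disjoint edges have disjoint images. Then the image edges form a copy of $T$.
\end{lemma}

\begin{proof}
Two distinct joints lie in disjoint edges of $T$, so their images are distinct. By linearity, the images of two edges sharing a joint meet only in the image of that joint. All other vertices of the image edges therefore have degree one in the image, and the map extends to an isomorphism.
\end{proof}

\begin{lemma}[High degrees]\label{lem:hubs}
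Let $H$ be $T$-free. Then $m\le2kn$. If $0<\alpha\le1$ and $K\ge4k^2/\alpha^2$, then all but at most $\alpha n$ edges contain fewer than $\alpha r$ vertices of degree greater than $Kr$. The degrees of these vertices sum to at most $3k\alpha rn$.
\end{lemma}

\begin{proof}
It is first shown that, for any vertex set $B$, at most $2k|B|/\alpha$ edges have at least $\alpha r$ vertices in $B$. Suppose that there are $m'>2k|B|/\alpha$ such edges. They have more than $\alpha rm'/2+kr|B|$ incidences with $B$. Repeatedly discard an edge with at most $\alpha r/2$ remaining vertices of $B$, or a vertex of $B$ in at most $kr$ remaining edges. Some incidence survives.

Now embed $T$ from the root, using surviving edges and placing joints at surviving vertices. Each surviving edge has more than $\alpha r/2\ge k$ surviving vertices, so a new joint $v$ can always be chosen on it. Each of the at most $kr$ used vertices other than $v$ lies in at most one edge through $v$. Hence some surviving edge meets the partial copy only in $v$. This produces $T$, a contradiction.

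Taking $\alpha=1$ and $B=V(H)$ gives $m\le2kn$. The set of vertices of degree greater than $Kr$ thus has size at most $2kn/K$, and applying the first paragraph to it gives the second assertion. The degree sum is then at most $\alpha nr+m\alpha r\le3k\alpha rn$.
\end{proof}

Two direct consequences of linearity will be used repeatedly. The edges through a vertex $v$ are disjoint outside $v$. Hence, for every vertex set $Z$ and every $y\ge2$,
\begin{equation}\label{eq:pencil}
 \bigl|\{e\in E(H):v\in e,\ |e\cap Z|\ge y\}\bigr|\le\frac{2|Z|}{y}.
\end{equation}
Also, $x_e\tp x_e=r$, while for $e\ne f$ the product $x_e\tp x_f$ is $1$ or $0$ according as $e$ and $f$ meet or not. Hence every edge family $\cA$ satisfies
\begin{equation}\label{eq:norm}
 \Bigl\|\sum_{e\in\cA}x_e\Bigr\|^2\le|\cA|^2+r|\cA|.
\end{equation}

The next lemma bounds the centres by counting pairs of vertices.

\begin{lemma}[Centres on a vertex set]\label{lem:centres}
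Let $\cF_1,\ldots,\cF_p$ be disjoint nonempty families of edges of $H$, with centres $c_1,\ldots,c_p$. For every vertex set $X$,
\[
 \sum_{i=1}^p|\cF_i|\,(c_i\tp\one_X)^2\le|X|^2+\sum_{v\in X}d(v).
\]
\end{lemma}

\begin{proof}
Splitting each incidence vector into its centre and a difference gives
\[
 \sum_{e\in\cF_i}x_ex_e\tp=|\cF_i|\,c_ic_i\tp+\sum_{e\in\cF_i}(x_e-c_i)(x_e-c_i)\tp.
\]
The last sum is positive semidefinite, so the left side of the required inequality is at most $\sum_{e\in E(H)}|e\cap X|^2$. By linearity, $\sum_e|e\cap X|(|e\cap X|-1)\le|X|^2$. Finally, $\sum_e|e\cap X|=\sum_{v\in X}d(v)$.
\end{proof}

\section{Crossing systems}

Let $0<b<1$ and $K\ge1$. A \emph{$(b,K)$-crossing system} in $H$ consists of at least $bn$ marked vertices, each of degree at most $Kr$, and two \emph{pencils} at each marked vertex $v$. The pencils at $v$ are disjoint sets of edges containing $v$, each of size at least $br$. An edge is \emph{attached} at $v$ if it belongs to one of them. Two edges \emph{cross} if they belong to opposite pencils at some marked vertex.

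\begin{lemma}[Concentration]\label{lem:cross}
For all $b$ and $K$ there is $0<\delta<1$ with the following property. If a $T$-free hypergraph $H$ has a $(b,K)$-crossing system, then there are an edge $e$ and a vertex set $Z$ with $|Z|\le r^2/\delta$ such that more than $\delta r^2$ of the edges crossing $e$ are each attached at more than $\delta r$ vertices of $Z$.
\end{lemma}

\begin{proof}
Put
\[
 b_1=\frac{b^2}{10k},\qquad
 \alpha=\frac{(b_1/K)^{2k}}{8k^2},\qquad
 K_1=\frac{4k^2}{\alpha^2},\qquad
 \delta=\frac{\alpha}{K_1},
\]
and suppose that no such $e$ and $Z$ exist. This supposition remains valid when marks and members of pencils are removed. Call a vertex a \emph{hub} if its degree exceeds $K_1r$. Since $K_1\ge K$, no hub is marked.

Remove from all pencils every edge containing at least $\alpha r$ hubs; by Lemma~\ref{lem:hubs}, there are at most $\alpha n$ of these. Then repeatedly remove from all pencils an edge attached at fewer than $b_1r$ vertices, or unmark a vertex at which some pencil has fewer than $br/2$ edges. The edge removals destroy at most $(\alpha+2kb_1)rn<b^2rn/2$ attachments in total. A vertex loses more than $br/2$ of these before it is unmarked, so some marked vertex survives. Let $m'\ge1$ be the number of edges still attached somewhere. Each of them is attached at $b_1r$ or more vertices, and every remaining pencil has at least $b_1r$ edges.

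A \emph{placement} is obtained as follows. Map the root of $T$ to one of these $m'$ edges. Proceeding away from the root, map each joint to a vertex at which the image of its parent is attached, and map its children into the opposite pencil there. Let $h\le2k$ be the total number of joints and nonroot edges. There are at least $m'(b_1r)^h$ placements. A parent and a child always have distinct images, and at most $k^2m'(Kr)^{h-1}$ placements identify two siblings.

Consider two disjoint edges of $T$. They are connected by a path
\[
 g_0,y_1,g_1,\ldots,y_\ell,g_\ell,\qquad \ell\ge2,
\]
alternating between edges and joints. The edges $g_{j-1},g_j$ are siblings for at most one $j$. After reversing the path if necessary, assume that $g_0,g_1$ are not siblings. A placement sends the path to a walk $e_0,v_1,e_1,\ldots,v_\ell,e_\ell$ in which $e_{j-1}$ and $e_j$ are attached at $v_j$, and $e_1$ crosses $e_0$. It will be shown that, for fixed $e_0$,
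\begin{equation}\label{eq:walks}
 \text{at most }4\alpha K^\ell r^{2\ell}\text{ such walks have }e_\ell\cap e_0\ne\varnothing.
\end{equation}
In either direction along a walk, each vertex has at most $r$ choices and each edge has at most $Kr$ choices.

Once $v_\ell$ is chosen, at most $\alpha r$ edges through it contain a hub of $e_0$. This accounts for at most $\alpha K^{\ell-1}r^{2\ell}$ walks. At most $K_1r^2$ edges contain a nonhub vertex of $e_0$. Let $\phi(v)$ count the partial walks $v_2,e_2,\ldots,v_\ell,e_\ell$ that start at $v_2=v$ and end in one of these edges. Counting forwards and backwards, respectively, gives
\[
 \phi(v)\le K^{\ell-1}r^{2\ell-3},
 \qquad
 \sum_v\phi(v)\le K_1K^{\ell-2}r^{2\ell-1}.
\]
Hence the set $Z=\{v:\phi(v)>\alpha K^{\ell-2}r^{2\ell-3}\}$ has size at most $r^2/\delta$.

At most $Kr^2$ edges $e_1$ cross $e_0$, and $e_1$ determines $v_1$. The walks with $v_2\notin Z$ therefore contribute at most $\alpha K^{\ell-1}r^{2\ell}$. By the supposition, the number of pairs $(e_1,v_2)$ with $v_2\in Z$ is at most
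\[
 \delta r^2\cdot r+Kr^2\cdot\delta r\le2K\delta r^3.
\]
These pairs contribute at most $2\delta K^\ell r^{2\ell}$ walks. Since $\delta\le\alpha$, this proves \eqref{eq:walks}.

Each walk extends to at most $(Kr)^{h-2\ell}$ placements. The number of placements violating the hypotheses of Lemma~\ref{lem:copy} is consequently at most
\[
 k^2\Bigl(4\alpha+\frac1r\Bigr)m'(Kr)^h<m'(b_1r)^h.
\]
Some placement therefore gives a copy of $T$, a contradiction.
\end{proof}

The first application produces a family in which a positive proportion of the pairs intersect.

\begin{lemma}[Dense families]\label{lem:dense}
For every $0<\eps<1$ there is $0<\delta<1$ such that every $T$-free hypergraph $H$ with $m\ge\eps n$ contains an edge family $\cS$ with
\[
 |\cS|\ge\delta r^2,\qquad \|c(\cS)\|^2\ge\delta^3,
\]
in which every vertex has degree at most $2r/\delta^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hubs}, there is a constant $K\ge3$ such that the vertices of degree greater than $Kr$ have degree sum at most $\eps rn/3$. The same bound holds for the vertices of degree less than $\eps r/3$. Thus at least $\eps n/(3K)$ vertices have degree between $\eps r/3$ and $Kr$. Mark them, and divide the edges at each into two pencils as evenly as possible. This is an $(\eps/(3K),K)$-crossing system.

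Lemma~\ref{lem:cross} gives a set $Z$ with $|Z|\le r^2/\delta$ and a family $\cS$ of more than $\delta r^2$ edges, each having more than $\delta r$ vertices in $Z$. Then $c(\cS)\tp\one_Z\ge\delta r$, and Cauchy--Schwarz gives $\|c(\cS)\|^2\ge\delta^3$. The degree bound follows from \eqref{eq:pencil}.
\end{proof}

\section{The balanced decomposition}

An edge family $\cS$ with centre $c$ will be called \emph{$\beta$-homogeneous} if
\[
 \Bigl\|\sum_{e\in\cA}(x_e-c)\Bigr\|\le\beta|\cS|
 \qquad\text{for every }\cA\subseteq\cS.
\]
In such a family, all large subfamilies have nearly the same centre.

\begin{lemma}[Homogeneous subfamilies]\label{lem:hom}
Let $0<\beta,\delta<1$. Every edge family $\cS$ with $|\cS|\ge\delta r^2$ has a $\beta$-homogeneous subfamily $\cS'$ with
\[
 |\cS'|\ge(\beta/4)^{1/\beta^2}|\cS|,
 \qquad
 \|c(\cS')\|\ge\|c(\cS)\|.
\]
\end{lemma}

\begin{proof}
Consider a family of size $s\ge4r/\beta$ and centre $c$ that is not $\beta$-homogeneous. Choose a subfamily $\cA$ for which $y=\sum_{e\in\cA}(x_e-c)$ has norm greater than $\beta s$. Replacing $\cA$ by its complement changes $y$ to $-y$, so assume that $|\cA|=\theta s$ with $\theta\le1/2$. By \eqref{eq:norm}, $\|y\|\le2|\cA|+2r$, and hence $\theta\ge\beta/4$.

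The centres of $\cA$ and its complement are $c+y/(\theta s)$ and $c-y/((1-\theta)s)$. The mean of their squared norms, with weights $\theta$ and $1-\theta$, is
\[
 \|c\|^2+\frac{\|y\|^2}{\theta(1-\theta)s^2}\ge\|c\|^2+4\beta^2.
\]
Passing to one of the two parts therefore retains at least $\beta s/4$ edges and raises the squared norm of the centre by at least $4\beta^2$.

Start with $\cS$ and repeat this step while the family is not homogeneous. During the first $\lfloor1/\beta^2\rfloor$ steps the size stays above $4r/\beta$, so the squared norm stays below $2$ by \eqref{eq:norm}. Since $4\beta^2\lfloor1/\beta^2\rfloor>2$, the process stops before that many steps have been made.
\end{proof}

The next lemma forces a dense homogeneous family to be balanced if it omits $T$. An induced copy of the line graph of $T$ would not suffice here, because the edges at a joint must pass through a common vertex.

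\begin{lemma}[Homogeneous embedding]\label{lem:embed}
For every $0<\gamma<1/2$ there is $0<\beta<1$ such that the following holds for every $\eta>0$. If $\cS$ is a $\beta$-homogeneous edge family with $|\cS|\ge\eta r^2$ and
\[
 \gamma\le\|c(\cS)\|^2\le1-\gamma,
\]
then $\cS$ contains a copy of $T$.
\end{lemma}

\begin{proof}
Put
\[
 a_j=(\gamma/2)^{j+1},\qquad \zeta=\frac{a_k}{12k},\qquad \beta=\frac{\zeta^{12}}4.
\]
Write $s=|\cS|$, $c=c(\cS)$, and $\rho=\|c\|^2$. Let $A$ be the adjacency matrix of the line graph of $\cS$, and put $M=A-\rho J$, where $J$ is the all-ones matrix. The entries of $M$ lie in $[-1,1]$. For $\cA,\cB\subseteq\cS$,
\[
 \one_\cA\tp M\one_\cB
 =\Bigl(\sum_{e\in\cA}x_e\Bigr)\tp\Bigl(\sum_{f\in\cB}x_f\Bigr)
  -r|\cA\cap\cB|-\rho|\cA||\cB|.
\]
By homogeneity, this has absolute value at most $(2\beta+\beta^2)s^2+rs\le4\beta s^2$. It follows that $|y\tp Mz|\le16\beta s^2$ whenever $y$ and $z$ have entries in $[-1,1]$. Writing $\|\cdot\|_F$ for the Frobenius norm,
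\begin{equation}\label{eq:fourth}
 \|M^2\|_F^2
 =\sum_{f',g'}M_{f'g'}\sum_{f,g}M_{fg'}M_{fg}M_{f'g}
 \le16\beta s^4=4\zeta^{12}s^4.
\end{equation}

Let $\cS_v$ be the set of edges of $\cS$ through $v$, and let $d_v=|\cS_v|$. Call $v$ \emph{good} if
\[
 d_v\ge2\zeta^{-6}
 \qquad\text{and}\qquad
 \sum_{\substack{f,f'\in\cS_v\\ f\ne f'}}\bigl((M^2)_{ff'}\bigr)^2\le\tfrac12\zeta^6d_v^2s^2,
\]
and \emph{bad} otherwise. A pair of distinct edges lies in at most one $\cS_v$. Together with \eqref{eq:fourth} and $\sum_vd_v=rs$, this gives
\[
 \sum_{v\text{ bad}}d_v^2\le2\zeta^{-6}rs+8\zeta^6s^2\le9\zeta^6s^2.
\]
Call an edge of $\cS$ \emph{good} if the sum of $d_v$ over its bad vertices is at most $\zeta s$. All but at most $9\zeta^5s\le s/4$ edges are good.

For $\cC\subseteq\cS$, say that $f$ is \emph{typical for $\cC$} if $|(M\one_\cC)_f|\le\zeta s$. Thus the number of members of $\cC\setminus\{f\}$ meeting $f$ is within $\zeta s$ of $\rho|\cC|$. If $v$ is good and $M_v$ consists of the rows of $M$ indexed by $\cS_v$, then
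\[
 \|M_vM_v\tp\|_F^2\le\tfrac12\zeta^6d_v^2s^2+d_vs^2\le\zeta^6d_v^2s^2.
\]
The squared operator norm of $M_v$ is therefore at most $\zeta^3d_vs$, so $\|M_v\one_\cC\|^2\le\zeta^3d_vs^2$. Consequently, for every good $v$ and every $\cC\subseteq\cS$,
\begin{equation}\label{eq:typical}
 \text{at most }\zeta d_v\text{ edges of }\cS_v\text{ are not typical for }\cC.
\end{equation}
In the same way, \eqref{eq:fourth} shows that at most $\zeta s$ edges of $\cS$ are not typical for $\cC$.

The edges of $T$ are now mapped to good edges, one at a time. After $e_1,\ldots,e_j$ have been chosen, let $\cC_0$ consist of the good edges disjoint from all of them. For $1\le i\le j$, let $\cC_i$ consist of the unused good edges that meet $e_i$ and no other chosen edge. The invariant is
\begin{equation}\label{eq:invariant}
 |\cC_i|\ge a_js\qquad(0\le i\le j),
\end{equation}
which holds for $j=0$. Suppose that $j<k$ and that $e_{j+1}$ is typical for all of $\cC_0,\ldots,\cC_j$. Each old family loses $e_{j+1}$ and the edges meeting it, while $\cC_{j+1}$ consists of the other members of the old $\cC_0$ that meet $e_{j+1}$. Since $\gamma\le\rho\le1-\gamma$, every new family has size at least
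\[
 \gamma a_js-\zeta s-1\ge a_{j+1}s.
\]
Thus typical choices preserve \eqref{eq:invariant}.

Map the root to a good edge typical for $\cC_0$. Next consider an unplaced joint whose parent has image $e_i$. At most $\zeta s\le a_ks/2$ members of $\cC_i$ pass through bad vertices of $e_i$, and $\sum_{v\in e_i}d_v\le s+r\le2s$. Hence some good vertex $v\in e_i$ satisfies
\[
 |\cP|\ge a_kd_v/4,\qquad\text{where }\cP=\cC_i\cap\cS_v.
\]
Place the joint at $v$, keep $\cP$ fixed, and choose the images of its children successively from $\cP$. Each is required to be unused and typical for all current families. By \eqref{eq:typical}, these requirements exclude at most
\[
 k\zeta d_v+k\le2k\zeta d_v<a_kd_v/4
\]
edges, so the choices can be made. The children meet one another and $e_i$ only in $v$, and they avoid all other previously chosen edges. Treating all joints in this manner gives a copy of $T$.
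\end{proof}

\begin{lemma}[Balanced decomposition]\label{lem:decomp}
For every $0<\eps<1/2$ there is $0<\eta<1$ with the following property. If $H$ is $T$-free, then all but at most $\eps n$ of its edges can be partitioned into families $\cF_1,\ldots,\cF_p$ whose centres satisfy
\[
 |\cF_i|\ge\eta r^2,\qquad
 \|c_i\|^2\ge1-\eps,\qquad
 c_i(v)\le\frac1{\eta r}\quad(v\in V(H)).
\]
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:dense}, let $\gamma=\min\{\eps,\delta^3\}$, and take $\beta$ from Lemma~\ref{lem:embed}. Put $\eta_0=\delta(\beta/4)^{1/\beta^2}$ and $\eta=\delta^2\eta_0/2$.

While at least $\eps n$ edges remain, Lemmas~\ref{lem:dense} and~\ref{lem:hom} find among them a $\beta$-homogeneous family $\cF$ with $|\cF|\ge\eta_0r^2$, with $\|c(\cF)\|^2\ge\gamma$, and with maximum degree at most $2r/\delta^2$. Every coordinate of its centre is thus at most $1/(\eta r)$. Since $\cF$ is $T$-free, Lemma~\ref{lem:embed} gives $\|c(\cF)\|^2>1-\gamma\ge1-\eps$. Remove $\cF$ and repeat.
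\end{proof}

\section{Proof of the trace theorem}

Let $H$ be $T$-free, put $\eps_0=\eps/(2k+10)$, and apply Lemma~\ref{lem:decomp} with $\eps_0$. It remains to prove \eqref{eq:trace} for the resulting families. Write $m_i=|\cF_i|$ and
\[
 \omega(v)=\sum_im_ic_i(v)^2.
\]
The left side of \eqref{eq:trace} is $\sum_v\omega(v)$. Since $m_ic_i(v)$ is the degree of $v$ in $\cF_i$,
\begin{equation}\label{eq:omega}
 \omega(v)\le\frac{d(v)}{\eta r}.
\end{equation}

By Lemma~\ref{lem:hubs}, there is a constant $K\ge1$ such that the vertices of degree greater than $Kr$ have degree sum at most $\eps_0\eta rn$. They contribute at most $\eps_0n$ to $\sum_v\omega(v)$. Let $V_0$ be the set of all other vertices, and put $\eps_1=\eps_0\eta/K$. By \eqref{eq:omega}, any set of at most $\eps_1n$ vertices of $V_0$ also contributes at most $\eps_0n$.

The coordinates of each $c_i$ sum to $r$. Hence the terms $m_ic_i(v)^2$ with $c_i(v)<\eps_0/r$ contribute at most $\eps_0m\le2k\eps_0n$ in total. To handle the other terms, define
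\[
 I(v)=\{i:c_i(v)\ge\eps_0/r\}\quad(v\in V_0),
 \qquad
 U_i=\{v\in V_0:i\in I(v)\}.
\]
Then $|U_i|\le r^2/\eps_0$. If $i\in I(v)$, at least $\eps_0\eta r$ edges of $\cF_i$ contain $v$, so $|I(v)|\le1/\eps_1$. Therefore every vertex set $Z$ satisfies
\begin{equation}\label{eq:overlap}
 \sum_j|U_j\cap Z|\le|Z|/\eps_1.
\end{equation}

For a constant $\sigma>0$, call distinct indices $i,j$ \emph{linked} if $|U_i\cap U_j|\ge\sigma r^2$. Call $v\in V_0$ \emph{scattered} if $I(v)$ contains two distinct indices that are not linked.

\begin{lemma}[Scattered vertices]\label{lem:scattered}
For a suitable constant $\sigma>0$, fewer than $\eps_1n$ vertices are scattered.
\end{lemma}

\begin{proof}
Let $b=\min\{\eps_1,\eps_0\eta/2\}$, and take $\delta$ from Lemma~\ref{lem:cross} for $b$ and $K$. Choose $\sigma>0$ so that
\[
 2\sqrt\sigma\le\frac{\eps_0\eta}2,
 \qquad
 \frac{4K\sqrt\sigma}{\eps_1\delta^3}\le\frac\delta2.
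\]
Suppose that at least $\eps_1n$ vertices are scattered, and mark them. At each marked vertex $v$, choose unlinked indices $i,j\in I(v)$. Form one pencil from the edges of $\cF_i$ through $v$ and the other from the edges of $\cF_j$ through $v$, in both cases omitting the edges with at least $\sqrt\sigma r$ vertices in $U_i\cap U_j$. By \eqref{eq:pencil}, at most $2\sqrt\sigma r$ edges are omitted. This gives a $(b,K)$-crossing system in which an edge of any $\cF_j$ is attached only at vertices of $U_j$.

Let $e\in\cF_i$ and $Z$ be given by Lemma~\ref{lem:cross}, and put
\[
 Q=\{j:|U_j\cap Z|>\delta^2r^2/4\}.
\]
By \eqref{eq:overlap}, $|Q|\le4/(\eps_1\delta^3)$.

Any vertex at which $e$ crosses an edge of $\cF_j$ lies in $U_i\cap U_j$. If there is such a vertex, the construction ensures that $e$ has fewer than $\sqrt\sigma r$ vertices in $U_i\cap U_j$. Hence $e$ crosses at most $K\sqrt\sigma r^2$ edges of each $\cF_j$, and at most $\delta r^2/2$ edges in the families indexed by $Q$.

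Now consider a pencil contained in $\cF_j$ with $j\notin Q$. By \eqref{eq:pencil}, applied to $U_j\cap Z$, at most $\delta r/2$ of its edges are attached at more than $\delta r$ vertices of $Z$. There are at most $r$ pencils opposite to $e$, so these give at most $\delta r^2/2$ further edges. The total is at most $\delta r^2$, contrary to the choice of $e$ and $Z$.
\end{proof}

Fix such a $\sigma$, and consider the vertices $v\in V_0$ that are not scattered and have $I(v)\ne\varnothing$. Put two of them, $u$ and $v$, in the same class if $I(u)=I(v)$ and
\[
 \lfloor rc_i(u)/\eps_0^2\rfloor=\lfloor rc_i(v)/\eps_0^2\rfloor
 \qquad(i\in I(v)).
\]
In that case,
\begin{equation}\label{eq:class}
 c_i(v)\le c_i(u)+\eps_0^2/r\le(1+\eps_0)c_i(u)
 \qquad(i\in I(v)).
\end{equation}

By \eqref{eq:overlap} with $Z=U_i$, each index $i$ is linked to at most $1/(\eps_0\eps_1\sigma)$ others. Each rounded coordinate takes at most $1+1/(\eta\eps_0^2)$ values. It follows that the number of classes whose index set contains a given $i$ is at most a constant $D$. Since $p\le2kn/(\eta r^2)$, there are at most $2kDn/(\eta r^2)$ classes altogether. Put $\xi=\eps_1\eta/(2kD)$. The classes with fewer than $\xi r^2$ vertices then contain at most $\eps_1n$ vertices in total.

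Finally, let $X$ be a class with $|X|\ge\xi r^2$, and let $v\in X$. By \eqref{eq:class} and Lemma~\ref{lem:centres},
\[
 \frac{|X|^2}{(1+\eps_0)^2}\sum_{i\in I(v)}m_ic_i(v)^2
 \le\sum_im_i(c_i\tp\one_X)^2
 \le|X|^2+Kr|X|
 \le(1+\eps_0)|X|^2
\]
for large $r$. The terms with $i\in I(v)$ thus contribute at most $(1+\eps_0)^3$ at each vertex of a large class.

Small coordinates contribute at most $2k\eps_0n$. Vertices of high degree, scattered vertices, and small classes contribute at most $\eps_0n$ each. Hence
\[
 \sum_v\omega(v)\le\bigl((1+\eps_0)^3+(2k+3)\eps_0\bigr)n\le(1+\eps)n,
\]
which completes the proof of Theorem~\ref{thm:trace}.

\section{Deduction of the Tur\'an bound}

Let $H$ be $T$-free, let $0<\eps<1/2$, and let $r$ be large. The families in Theorem~\ref{thm:trace} satisfy
\[
 (1-\eps)(m-\eps n)\le\sum_i|\cF_i|\,\|c_i\|^2\le(1+\eps)n.
\]
Thus $m\le(1+5\eps)n$, and rescaling $\eps$ gives \eqref{eq:main}. The lower bound was verified in the introduction, so Theorem~\ref{thm:main} follows.

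The crown conjecture in \cite{AV2} has a degree-sensitive form: it predicts $m\le r(n-s)/(r-1)$, where $s$ counts the vertices of degree at least $2r$. This form also holds asymptotically.

\begin{corollary}\label{cor:crown}
Let $H$ be a crown-free linear $r$-uniform hypergraph with $n$ vertices, of which $s$ have degree at least $2r$. Then
\[
 |E(H)|\le(1+o(1))(n-s),
\]
where the error term depends only on $r$ and tends to zero as $r\to\infty$.
\end{corollary}

\begin{proof}
Suppose that an edge has three vertices of degree at least $2r$. Petals can be chosen at them in turn, since each earlier petal excludes at most $r-1$ of the at least $2r-1$ candidates. This gives a crown. Hence every edge has at most two such vertices, and $s\le m/r$. Substituting $n\le(n-s)+m/r$ into \eqref{eq:main} proves the claim.
\end{proof}

For a fixed linear hypergraph $F$ with at least one edge and no isolated vertices, let $F^r$ be obtained by enlarging each edge to size $r$ with new vertices of degree one. Put
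\[
 \pi_r(F)=\sup_n\frac{\exlin_r(n,F^r)}n.
\]

\begin{corollary}\label{cor:trichotomy}
For every such $F$,
\[
 \limsup_{r\to\infty}\pi_r(F)=
 \begin{cases}
 0,&\text{if $F$ is a star},\\
 1,&\text{if $F$ is acyclic and is not a star},\\
 \infty,&\text{if $F$ contains a cycle}.
 \end{cases}
\]
\end{corollary}

\begin{proof}
Forbidding a star with $k$ edges bounds every degree by $k-1$, so $\pi_r(F)\le(k-1)/r$.

If $F$ is acyclic and $r$ is large, adding one edge that meets each component in one vertex turns $F^r$ into a hypertree. Theorem~\ref{thm:main} then gives $\limsup_r\pi_r(F)\le1$. If $F$ is not a star, it has two disjoint edges, and a projective plane gives $\pi_r(F)\ge1$ whenever $r-1$ is a prime power.

For the last case, Erd\H{o}s and Hajnal \cite{EH} proved that for every $r$ there are $r$-uniform hypergraphs whose girth and chromatic number are both arbitrarily large. These are linear and $F^r$-free once the girth is large enough, and they have subhypergraphs of arbitrarily large minimum degree. Hence $\pi_r(F)=\infty$.
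\end{proof}

\end{document}
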